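\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\la{\lambda}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Claim}[Def]{Claim}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\noindent
{\LARGE \bf A proof by hand of ergodicity breaking in expanding coupled maps with three to six units}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small For $N$ globally coupled doubling maps with coupling strength $\epsilon$, Fernandez proved by computer that ergodicity is broken when $(N,\epsilon)$ is $(3,0.44)$, $(4,0.4)$, $(5,0.47)$ or $(6,0.44)$. His algorithm builds an invariant union of polytopes that is disjoint from its mirror image. The union has hundreds of thousands of pieces for $N=5$ and millions for $N=6$. Here, all four cases are proved by hand. Each unit is described by a site of a regular $N$-gon and an offset from that site, and the offsets are indexed by sites instead of units. For $N=3,4,5$, one convex polytope of offsets then suffices. For $N=6$, the proof is a case analysis of a first return map, governed by a monotone map of two variables.}
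\end{abstract}

\section{Introduction}
A ferromagnet at low temperature has two phases which are exchanged by a symmetry. The counterpart for an expanding map is a pair of mutually singular {\bf absolutely continuous invariant measures} (ACIM) which are exchanged by a symmetry of the map. Coexistence of phases has been established for several infinite systems of coupled maps \cite{BK06,BKZ09,GM00}. The mean-field coupled doubling maps $F_{N,\epsilon}$ of \cite{F14,KY10} show that it also occurs with finitely many units.

For $N=3$, this was proved by Fernandez \cite{F14} and by S\'elley and B\'alint \cite{SB16}, and for $N=4$ by S\'elley \cite{S18}. These results hold on intervals of $\epsilon$, and Fernandez and S\'elley \cite{FS} later put their proofs in a systematic framework. For $N=5$ and $N=6$, the only proof we know of is the computer-assisted one in \cite{F19}. It iterates a polytope in exact arithmetic until the union of the images is invariant. A typical run produces $3.6\times10^5$ polytopes for $N=5$. For $N=6$, it produces $6\times10^6$ polytopes and takes 120 hours. Fernandez and Vernier \cite{FV} obtained analytic results in every dimension, but for substitutes of the maps $F_{N,\epsilon}$.

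We prove the main result of \cite{F19} without a computer. The starting point is that for $\epsilon=\frac12$, the relative positions of the units change by multiples of $\frac1N$. For smaller $\epsilon$, it is therefore natural to split each position into a lattice site and an offset. We select patterns of occupied sites that reproduce themselves while the units are shuffled. What remains is a map of the offsets with very few branches.

Factoring out permutations is not new. It is used in \cite{FS,S18} and developed in \cite{FV}, where one unit is singled out and the others are sorted, as we do for $N=3,5,6$. Our set for $N=4$ is a variant of S\'elley's, and was guided by its symmetries as described in \cite{F19,S18}. The observable that detects asymmetry is adapted from the order parameter of \cite{F19}.

The result is stated in Section \ref{S-MAPS} and proved in Section \ref{S-PROOF}. The estimates for six units, which are the longest part of the proof, are in Appendix \ref{A-SIX}. Section \ref{S-DISC} discusses the scope of the method.

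\section{The coupled maps and their asymmetric invariant sets}\label{S-MAPS}
Let $h(u)$ be the integer nearest to $u$, and let $g(u)=u-h(u)$. For $\epsilon\in[0,\frac12)$, define
\[
(F_{N,\epsilon}(u))_i=2u_i+\frac{2\epsilon}{N}\sum_{j=1}^{N}g(u_j-u_i)\ \text{mod}\ 1,\qquad u\in\T^N .
\]
Rotating a configuration only rotates its image. Hence $F_{N,\epsilon}$ induces a map $G_{D,\epsilon}$ of $\T^D$, where $D=N-1$, in the coordinates $u_i-u_{i+1}$. This is the map studied in \cite{F19}. It commutes with the sign flip. Off the {\bf discontinuity planes} $u_i-u_j\in\frac12+\Z$, it is locally a dilation with ratio
\[
\la=2(1-\epsilon)=1+\mu>1 .
\]
As in \cite{F19,FS}, polytopes are open and the dynamics on discontinuity planes is disregarded.

\begin{Def}
A non-empty finite union $P\subset\T^D$ of open polytopes is an {\bf InAsUP} (invariant asymmetric union of polytopes) if $P\cap(-P)=\emptyset$ and $G_{D,\epsilon}$ maps every point of $P$ off the discontinuity planes into $P$.
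\end{Def}

The following statement is Claim 2 of \cite{F19}.

\begin{Thm}\label{MAIN}
The map $G_{D,\epsilon}$ has an InAsUP for $(D,\epsilon)=(2,0.44)$, $(3,0.4)$, $(4,0.47)$ and $(5,0.44)$.
\end{Thm}

An expanding piecewise affine map of a finite union of polytopes has an ACIM \cite{T01}. So $P$ and $-P$ each carry one, and ergodicity is broken. The proof of Theorem \ref{MAIN} itself uses no outside result.

\section{Proof of ergodicity breaking}\label{S-PROOF}
\subsection{Principles of the proof}
Lift a configuration to $\R^N$ and write $Nu_i=k_i+\mu z_i$. We call $k_i$ the {\bf site} and $z_i$ the {\bf offset} of unit $i$. Up to a rotation, the image of $u_i$ is $\la u_i+\frac{1-\mu}{N}w_i$, where $w_i=\sum_jh(u_i-u_j)$. The image configuration therefore has sites and offsets
\begin{equation}\label{RULE}
k_i'=k_i+w_i,\qquad z_i'=\la z_i+k_i-w_i .
\end{equation}
Sites may be reduced mod $N$, and a common constant may be added to all sites or to all offsets.

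For a set $I$ of units, let
\[
\Psi_I=\sum_{i\in I,\ j\notin I}\Big(\text{frac}(u_j-u_i)-\tfrac12\Big),
\]
where frac denotes the fractional part. This function on $\T^D$ is odd almost everywhere.

\begin{Lem}\label{CRIT}
Let $Z\subset\T^D$ be a finite union of polytopes, of positive volume. Assume that almost every point of $Z$ returns to $Z$ within a fixed number $J$ of steps. Assume also that, for some $I$, the function $\Psi_I$ is positive along all these excursions, or negative along all of them. Then $G_{D,\epsilon}$ has an InAsUP.
\end{Lem}
\begin{proof}
Up to null sets, $\bigcup_{0\le j<J}G_{D,\epsilon}^j(Z)$ is a finite union $Q$ of closed $D$-dimensional polytopes, it is invariant, and it is disjoint from $-Q$. Let $P$ be the interior of $Q$. It is a finite union of open polytopes, namely open stars of cells in the arrangement of facet planes. The set $P\cap(-P)$ is open and null, hence empty. Off the discontinuity planes, $G_{D,\epsilon}$ maps a small ball in $P$ onto a ball that lies almost entirely in the closed set $Q$. That ball is thus contained in $P$.
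\end{proof}

\subsection{Three and five units}\label{S-ODD}
Let $N=2n+1$. Put unit 1 at site $-\frac12$ with offset $0$. Put the other units, in any order, at the sites $k=\pm1,\dots,\pm n$, with offsets $\eta_k/2$. Assume that
\begin{equation}\label{VALID}
|\eta_k|<1/\mu\quad\text{and}\quad|\eta_k-\eta_l|<1/\mu\quad\text{for all }k,l.
\end{equation}
Then $N\Psi_{\{1\}}=\frac12\sum_k(1+\mu\eta_k)>0$.

For the regular polygon with sites $-n,\dots,n$, the unit at site $k$ has $w=k$. Under \eqref{VALID}, the numbers $h(u_i-u_j)$ are those of this polygon, with one exception. If $\eta_n>0$, then the unit at site $n$ has passed the antipode of unit 1, so it has $w=n+1$ while $w_1=-1$. We apply \eqref{RULE} and then restore the site and the offset of unit 1. The same sites are occupied again, and there are two branches.
\begin{itemize}
\item {\bf Ordinary step} ($\eta_n<0$). The unit at site $k$ moves to site $2k$, and its $\eta$ becomes $\la\eta+1$.
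\item {\bf Crossing} ($\eta_n>0$). The unit at site $n$ moves to site $1$, and its $\eta$ becomes $\la\eta-3$. The unit at site $k\ne n$ moves to site $2k+1$, and its $\eta$ becomes $\la\eta-1$.
\end{itemize}

Fix $0<K<1/\mu$ and consider the constraints
\begin{equation}\label{CONE}
\delta_k:=\sum_l\eta_l-N\eta_k\le K\quad\text{for all }k.
\end{equation}
The $\delta$ of a unit becomes $\la\delta-1\le K$, except for the unit at site $n$ in a crossing, whose $\delta$ becomes $\la\delta_n+2N-1$. To preserve \eqref{CONE}, we therefore only need to bound $\delta_n$ at crossings.

Moreover, if all $\eta_k\le K$, then \eqref{CONE} implies \eqref{VALID}. Indeed, the numbers $\xi_k=K-\delta_k\ge0$ satisfy $N(\eta_k+K)=\xi_k+\sum_l\xi_l\ge2\xi_k$. Hence $\eta_k\ge-K$ and $N(\eta_k-\eta_l)=\xi_k-\xi_l\le\xi_k\le NK$.

\medskip\noindent
{\sl Three units} ($\la=1.12$, $K=8$). The two branches send $(p,q)=(\eta_1,\eta_{-1})$ to $(\la q+1,\la p+1)$ if $p<0$, and to $(\la p-3,\la q-1)$ if $p>0$. They preserve the bounds $q\le1$, $p\le2.12$. At a crossing, $\delta_1=q-2p\le1$, so $\la\delta_1+5\le K$.

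\medskip\noindent
{\sl Five units} ($\la=1.06$, $K=16.6$). The two branches send $(p,q,r,s)=(\eta_2,\eta_1,\eta_{-2},\eta_{-1})$ to
\[
\la(q,r,s,p)+(1,1,1,1)\ \text{ if }p<0,\qquad \la(r,p,q,s)-(1,3,1,1)\ \text{ if }p>0.
\]
They preserve the following seven bounds. In the last column we use $q\le4.3$, which follows from $p>0$ and the last bound.
\[
\begin{array}{r|r|r}
\text{bound}&\text{after an ordinary step}&\text{after a crossing}\\ \hline
s\le1&\la p+1\le1&\la s-1\le0.06\\
r\le3.6&\la s+1\le2.06&\la q-1\le3.558\\
q\le4.9&\la r+1\le4.816&\la p-3\le3.572\\
p\le6.2&\la q+1\le6.194&\la r-1\le2.816\\
4s+r\le6.1&\la(4p+s)+5\le6.06&\la(4s+q)-5\le3.798\\
4r+q\le11.5&\la(4s+r)+5\le11.466&\la(4q+p)-7\le11.232\\
4q+p\le17.2&\la(4r+q)+5\le17.19&\la(4p+r)-13\le17.104
\end{array}
\]
At a crossing, $\delta_2\le q+r+s=\frac34q+\frac14(4r+q)+s\le7.1$, so $\la\delta_2+9\le16.526\le K$.

\medskip
In both cases, the listed bounds and \eqref{CONE} define an invariant polytope of offsets. It contains $0$ in its interior, and \eqref{VALID} holds on it. Lemma \ref{CRIT} applies with $J=1$ and proves Theorem \ref{MAIN} for $D=2$ and $D=4$.

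\subsection{Four units}
Here $\la=1.2$ and $1/\mu=5$. Let $a_1,a_2$ be the offsets of units $1,2$, in either order, and let $b_1,b_2$ be those of units $3,4$, in either order. Set
\[
2s=b_1+b_2-a_1-a_2,\qquad 2t=b_1-b_2-a_1+a_2,\qquad 2r=b_1-b_2+a_1-a_2 .
\]
Up to sign, the differences of offsets are $s\pm t$, $s\pm r$ and $t\pm r$. We use two patterns.
\begin{itemize}
\item {\bf Paired}: $a_1,b_1$ are at site $0$ and $a_2,b_2$ are at site $2$, with $s>|t|$.
\item {\bf Spread}: $a_1,a_2,b_2,b_1$ are at sites $-1,0,0,1$ respectively, with $s>t$.
\end{itemize}
Offsets will differ by less than $10$ in the paired pattern and by less than $5$ in the spread one. Then $h(u_i-u_j)$ depends on the offsets only for units at opposite sites, and $\Psi_{\{1,2\}}=\mu s-1$. Let $Z$ be the set of paired configurations with
\[
|t|<s<2.7,\qquad |t|+|r|<2.7,\qquad |r|<2.25 .
\]
For a unit in such a configuration, let $\nu\in\{0,1,2\}$ count the smaller offsets at the opposite site. By \eqref{RULE}, up to common constants, this unit moves to site $\nu-1$ and its offset $z$ becomes $\la z-\nu$.

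Suppose that $|r|>s$. Then both offsets at one site exceed both offsets at the other. The image is paired, with coordinates $(s',t',r')=(\la s,\la t,\la r-2\,\text{sgn}\,r)$. It lies in $Z$, because $s'<\la|r|<2.7$ and $|t'|+|r'|\le\max(2.7\la-2,2)=2$.

Suppose that $|r|<s$. Then both $a$'s are smaller than both $b$'s. Renumber them so that $a_1<a_2<b_2<b_1$. This leaves $s$ and $|t|+|r|$ unchanged and gives $|r|<t<s$. The image is spread, with coordinates $(\la s-1,\la t-1,\la r)$.

By \eqref{RULE}, a spread configuration with $s+t<0$ stays spread and goes to $(\la s+1,\la t+1,\la r)$. One with $s+t>0$ becomes paired and goes to $\la(s,t,r)$. In the successive spread states, the first two coordinates thus lie in $(-1,2.24)$, in $(-0.2,2.2)$ and in $(0.76,1.24)$. So the orbit is paired again after $j=2,3$ or $4$ steps in all, at
\[
(s',t',r')=(\la^js-\kappa_j,\ \la^jt-\kappa_j,\ \la^jr),\qquad(\kappa_2,\kappa_3,\kappa_4)=(1.2,\ 0.24,\ -0.912).
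\]
Let $L=\max(s,t+|r|)<\min(2.7,s+t)$. The case $j=3$ requires $\la(s+t)<2$, and $j=4$ requires $\la^2(s+t)<0.4$. Hence $\la^jL$ is less than $3.888$, $2.88$ and $0.576$ in the three cases, and
\[
\max(s',|t'|+|r'|)\le\max(\la^jL-\kappa_j,\kappa_j)<2.7,\qquad|r'|\le\tfrac12\la^jL<2.25 .
\]
The orbit is back in $Z$. In the spread states, all three coordinates are below $2.25$ in absolute value. So the assumed bounds on the differences hold, and $\Psi_{\{1,2\}}<0$ throughout. Lemma \ref{CRIT} proves Theorem \ref{MAIN} for $D=3$.

\subsection{Six units}
Here $\la=1.12$. Put unit 1 at site $0$ with offset $0$. Put the other units, in any order, at sites $0,1,2,3,4$, with offsets $a,b,c,d,e$. Assume that $a>0$ and that all offsets lie in $(-3,5)$. Then
\[
6\Psi_{\{1\}}=\mu(a+b+c+d+e)-5<0 .
\]
Offsets differ by less than $1/\mu$, so only comparisons between opposite sites matter. With brackets for indicators, the six numbers $w_i$ are, in the above order,
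\[
-1-[d>0],\quad-1-[d>a],\quad-[e>b],\quad0,\quad[d>0]+[d>a],\quad2+[e>b].
\]
We apply \eqref{RULE} and restore the site and the offset of unit 1. Once more, the same sites are occupied. With $m=\min(b,e)$ and $M=\max(b,e)$, the new offsets are
\begin{equation}\label{SIX}
\begin{array}{ll}
\big(\la\min(a,d),\ \la\max(a,d)-1,\ \la m,\ \la M-1,\ \la c\big)&\text{if }d>0\text{ (ordinary step)},\\[2pt]
\big(\la a,\ \la m+1,\ \la M,\ \la c+1,\ \la d+2\big)&\text{if }d<0\text{ (crossing)}.
\end{array}
\end{equation}
Both branches preserve $a>0$.

We call $\pi=(m,M)$ the {\bf pair} of the state. Pairs are compared entry by entry after sorting, and braces denote a pair that has yet to be sorted. Let $Z$ be the set of states with $d<0<a$ that satisfy the following conditions.
\begin{itemize}
\item[(Z0)] $c\le d+1$ and $a\le\min(M+1,\ m+\la^4,\ c+\la^5,\ d+2.12)$.
\item[(Z1)] $m\le1.84$. If $c\le-0.73$, then $m\le1.75$.
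\item[(Z2)] $M\le3.01$. If $M>2.73$, then $m\ge0$, $c\ge-0.4$ and $d\ge-0.25$.
\item[(Z3)] If $M>\max(m+2.12,\,1.35)$, then $c>-1/\la$, $m\ge-1.26$ and $d\ge-1.65$; if in addition $M>2.176$, then $d\ge-0.84$.
\item[(Z4)] If $c<-1/\la$, then the state satisfies at least one row of Table \ref{TZ}.
\end{itemize}
\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Row&Pair&$c\ge$&$d\ge$\\ \hline
A&one entry in $[-1,0.4]$, the other at most $1.3$&&\\
B&$\pi\le(1.05,1.46)$ or $\pi\le(0.65,1.85)$&$-1.41$&\\
C&$\pi\le(1.39,1.7)$ or $\pi\le(0.89,2.2)$&$-1.41$&$-1.78$\\
D&$\pi\le(1.48,1.7)$ or $\pi\le(0.89,2.295)$&$-1.12$&$-1.78$\\
E&$\pi\le(1.03,2.2)$&$-1.41$&$-0.59$\\
F&$\pi\le(1.15,2.295)$&$-1.12$&$-0.51$\\ \hline
\end{tabular}
\end{center}
\caption{The states of $Z$ that start with at least two crossings. An empty cell imposes nothing.}
\label{TZ}
\end{table}
This set is a finite union of polytopes, and it contains a neighborhood of $(\frac12,0,0,-\frac12,0)$.

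\begin{Claim}\label{RETURN}
Under \eqref{SIX}, almost every state in $Z$ returns to $Z$ within a fixed number of steps. Meanwhile, all offsets stay in $(-3,5)$.
\end{Claim}

The proof is given in Appendix \ref{A-SIX}. Together with Lemma \ref{CRIT}, the Claim settles the case $D=5$ and completes the proof of Theorem \ref{MAIN}.

\section{Discussion}\label{S-DISC}
The gain comes from indexing offsets by sites. For five units, the 75 atoms handled in \cite{F19} are replaced by two affine branches, and the invariant set is described by eleven inequalities. In all four cases, asymmetry is read off the pattern, so that it only remains to keep the offsets bounded.

For six units, this still takes a case analysis with decimal constants and thin margins. Each of its steps is a short computation. We have only treated the four parameter values of Theorem \ref{MAIN}, so for $N=3,4$ the results of \cite{F14,FS,S18,SB16} remain more general. Formula \eqref{RULE} holds for every $N$, and the two-branch map of Section \ref{S-ODD} is available for every odd $N$. We do not prove the breaking of ergodicity for all $N>2$ that is expected in \cite{F19}.

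\appendix
\section{Proof of Claim \ref{RETURN}}\label{A-SIX}
We have $\la^2=1.2544$, $\la^3\simeq1.40493$, $\la^4\simeq1.57352$, $\la^5\simeq1.76234$ and $1/\la\simeq0.89286$. Decimal bounds are rounded in the safe direction. The orbits that meet $d=0$ form a null set and are ignored.

An orbit issued from $Z$ makes a few crossings and then a run of ordinary steps. We show that it is in $Z$ when this run ends. During the run, two steps essentially act on the pair by the map
\[
T(m,M)=\{\la^2m,\ \la^2M-2.12\},
\]
which preserves the order on pairs. Call a pair {\bf small} if it obeys one of the two bounds in row B, and {\bf moderate} if it is at most $(2.176,2.73)$. The map $T$ preserves both properties.

Subscripts denote time. After an ordinary step, the pair $\pi_t$ consists of an {\bf old entry} $\la c_{t-1}$ and a {\bf new entry} $\la\max(a_{t-1},d_{t-1})-1$. The new entry is at least $a_t-1$, hence larger than $-1$.

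\subsection{The initial crossings}
A crossing preserves the four bounds on $a$ in (Z0). The state after it also satisfies
\begin{equation}\label{AFTER}
a\le\min(M+0.38,\ m+0.77),\qquad m\le\min(2,\ c+1).
\end{equation}
We shall see that there are at most three initial crossings. Let the last one lead from time $0$ to time $1$. Then $\pi_1=\{x,y\}$, where
\[
x=\la d_0+2\in[-0.38,2],\qquad y=\la m_0+1\in[-0.77,3.24].
\]
The old entry of $\pi_2$ is $\la^2M_0$, and its new entry is $\max(\la^2c_0+0.12,\ \la^2a_0-1)$. We check that $(x,y,\pi_2)$ obeys a row of Table \ref{TRUN}.

\begin{table}[ht]
\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Row&$x$&$y$&$t=2$&$t=4$&$t=6$&$t=8$&$t=10$\\ \hline
S1&$<1.35$&&$(0.932,3.4246)$&$(1.17,2.176)$&$(0.61,1.468)$&&\\
S2&$\ge1.35$&$<1$&$(1.375,3.4246)$&$(1.725,2.176)$&$(0.61,2.164)$&&\\
S3&$\ge1.35$&$\ge1$&$(1.66,3.776)$&$(2.083,2.617)$&$(1.163,2.613)$&$(1.158,1.459)$&\\ \hline
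A$'$&$\ge0.9$&$\ge0.14$&$(1.947,2.509)$&$(1.028,2.443)$&$(0.945,1.29)$&&\\
B$'$&$\ge1.35$&$\ge0.14$&$(2.176,2.73)$&$(1.305,2.73)$&$(1.305,1.637)$&&\\
C$'$&$\ge1.35$&$\ge1$&$(2.509,3.211)$&$(1.908,3.148)$&$(1.829,2.394)$&$(0.884,2.295)$&\\
D$'$&$\ge1.71$&$\ge1$&$(2.509,3.345)$&$(2.076,3.148)$&$(1.829,2.605)$&$(1.148,2.295)$&\\
E$'$&$\ge1.35$&$\ge2.49$&$(2.702,3.211)$&$(1.908,3.39)$&$(2.133,2.394)$&$(0.884,2.676)$&$(1.109,1.237)$\\
F$'$&$\ge1.71$&$\ge2.6$&$(2.871,3.345)$&$(2.076,3.602)$&$(2.399,2.605)$&$(1.148,3.01)$&$(1.441,1.656)$\\ \hline
\end{tabular}
\end{center}
\caption{The possible starts of a run. Column $t=2$ is an upper bound on $\pi_2$. Each further entry is the image under $T$ of the previous one, rounded up. In every row, the image of the last entry is small.}
\label{TRUN}
\end{table}

\noindent
{\sl One crossing} (initially $c>-1/\la$). The state at time $0$ is then in $Z$. The new entry of $\pi_2$ is at most $\la x-0.58\le1.66$ by (Z0). If $m_1\le1$, it is also at most $1.375$, by $c_0\le1$ and \eqref{AFTER}. By (Z2), the old entry is at most $3.4246$, unless
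\begin{equation}\label{EXC}
x\ge1.72,\quad y\ge1\quad\text{and}\quad-0.39\le m_2\le M_2\le3.776 .
\end{equation}
This gives rows S1--S3. We also note that $M_1<1.055$ forces $d_0<-0.843$ and $m_0<0.05$, so that $M_0\le2.176$ by (Z3). Thus
\begin{equation}\label{LOW}
M_1<1.055\quad\Longrightarrow\quad\pi_2\le(0.602,2.73).
\end{equation}

\noindent
{\sl Several crossings} (initially $c<-1/\la$). Letters without subscript refer here to the initial state, for which $a<0.87$. If $M>-\la^{-2}$, there are exactly two crossings, $a_1<1.1$, and
\begin{equation}\label{TWO}
\begin{gathered}
x=\la^2c+3.12,\qquad y=\min(\la^2m+2.12,\ \la^2d+3.24),\\
\pi_2\le\big\{\max(\la^3m+\la^2,\ \la^3d+2\la^2),\ \max(\la^3M+0.12,\ 0.23)\big\}.
\end{gathered}
\end{equation}
Substitution shows that row A leads to row A$'$. Consider a state outside row A. If $m<-0.89$, then $M\le1.35$ by (Z3). If $d<-1.78$, then the pair is small. Either case leads to row B$'$. Any other state satisfies one of the rows C--F, since a small pair obeys the bounds of row C. Take the first such row, so that $m>0.89$ if it is E or F. Substitution in \eqref{TWO} gives the corresponding row among C$'$--F$'$.

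If $M<-\la^{-2}$, a third crossing follows. It is applied to a state with $a_0<0.26$, $0.14\le m_0\le M_0\le2$, $-0.43\le c_0\le2.24$ and $d_0\ge-0.255$. So it is the last one, $a_1<1.1$ again, and row D$'$ holds.

\subsection{The run of ordinary steps, and condition (Z0)}
Let $n\ge2$ be the first positive time with $d_n<0$. It is shown below to be finite. For $2\le t\le n$,
\[
c_t=\la m_{t-1},\qquad d_t=\la M_{t-1}-1,\qquad a_t=\la\min(a_{t-1},d_{t-1}).
\]
So $n-1$ is the first positive time with $M<1/\la$. For $3\le t\le n$, the old and new entries of $\pi_t$ are
\[
\la^2m_{t-2}\qquad\text{and}\qquad\max(\la^2M_{t-2}-2.12,\ \la a_{t-1}-1).
\]
We say that there is an {\bf exchange} at time $t\ge3$ if the second term of the maximum is the larger, that is, if $d_{t-1}<a_{t-1}$. We use the following facts repeatedly.
\begin{itemize}
\item[(i)] For $t\ge3$, we have $\pi_t\ge T\pi_{t-2}$, with equality if there is no exchange. The old entry exceeds the new one by at most $2.12$.
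\item[(ii)] An exchange at time $n$ gives a new entry of at most $1.12$, because $a_{n-1}\le M_{n-1}+1$.
\item[(iii)] If $y\le0.71$, then $n\le4$. Indeed, \eqref{AFTER} gives $M_3\le\max(\la^2y,\ 0.39,\ \la^2(y+0.77)-1)<1/\la$.
\end{itemize}

\begin{Lem}\label{GAP}
For $1\le t\le n$, let $\ell_t=a_t-m_t$ and $\gamma_t=M_t-m_t$.
\begin{itemize}
\item[(a)] We have $\ell_t\le\la^4$, and $\ell_t\le\la^2$ unless $t\in\{4,6\}$. If $\ell_4>\la^2$, then $m_4=\la^4M_0$. If $\ell_6>\la^2$, then $m_6=\la^4m_2$ and $\ell_2\le1$.
\item[(b)] We have $\gamma_t\le2.12$ if $t\ge7$, or if $t=6$ after several crossings, or if there is an exchange at one of the times $t,t-2,\dots$
\end{itemize}
\end{Lem}
\begin{proof}
We argue by induction on $t$. In an exchange, the new entry exceeds the old one by at most $\la^2\ell_{t-2}-1<1$. With (i), this gives $\gamma_t\le2.12$ in an exchange, and $\gamma_t\le\max(2.12,\ \la^2\gamma_{t-2}-2.12)$ in general. The old entry of $\pi_2$ lies in $[-\la^2,3.776]$ and its new entry in $(-1,3.345]$. So $\gamma_1,\dots,\gamma_6$ are at most
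\[
3.62,\quad4.78,\quad2.43,\quad3.88,\quad2.12,\quad2.75,
\]
and all later ones are at most $2.12$. After several crossings, $m_2>-1$ by \eqref{AFTER}, so that $\gamma_2\le4.345$ and $\gamma_6\le2.12$. This proves (b).

If $t\ge2$ and $\ell_t>1$, then $m_t$ is the old entry. For $t\ge3$, it follows in that case that
\[
\ell_t\le\min(\la^2\ell_{t-2},\ \la^2\gamma_{t-2}-\la).
\]
Since $\ell_1\le0.77$ and $\ell_2\le\max(1,\la^2(a_0-M_0))\le\la^2$, statement (a) holds for $t\le5$.

Let $t\ge6$ and $\ell_t>\la^2$. Then $\ell_{t-2}>1$ and $\gamma_{t-2}>1.89$. So $M_{t-2}$ is a new entry that does not come from an exchange, and $\gamma_{t-4}>3.19$. This leaves $t=6$ and $t=8$.

Suppose that $t=6$ and $\ell_2>1$. Then $m_2$ is old and $a_0-M_0>0.79$. By \eqref{AFTER} there was only one crossing, so $\gamma_2\le1.66+\la^2<3.19$, a contradiction. Hence $\ell_2\le1$, $\ell_6\le\la^4$ and $m_6=\la^4m_2$.

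Suppose that $t=8$. Since $\gamma_4>3.19$, the entry $M_4$ is also new and not from an exchange, and $\gamma_2>4.23$. This excludes \eqref{EXC}, so $M_2\le3.43$. Then $M_4\le2.19$ and $M_6\le0.63<1/\la$, which contradicts $n\ge8$.
\end{proof}

Part (a) and the bound $a_t\le M_t+1$ give (Z0) at all times $2\le t\le n$. In particular, the sum $\Sigma_t$ of the five offsets stays above $-7$. An ordinary step multiplies $\frac{50}3-\Sigma_t$ by $\la$, and
\[
\Sigma_1\le a_1+x+y+(m_2+M_2+1)/\la\le2.38+5.24+6.45<\tfrac{50}3 .
\]
Hence $n$ is bounded by a constant.

Fact (i) also gives lower bounds. We compute
\[
T^2(1,1.35)\ge(-0.55,-0.55),\qquad T^2(1.35,2.49)\ge(0,1.258),\qquad T^3(1.71,2.6)\ge(-0.33,0.71).
\]
Since $m_1\ge1$ implies $M_1,M_3\ge1$, we obtain, as long as the run lasts,
\begin{equation}\label{CLOCK}
\begin{array}{ll}
\text{rows S3, C$'$, D$'$:}&n\ne2,4\ \text{ and }\ m_5\ge-0.55,\\
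\text{rows E$'$, F$'$:}&n\ne2,4,6\ \text{ and }\ m_7\ge-0.55,\\
\text{row F$'$:}&c_8\ge-0.37\ \text{ and }\ d_8\ge-0.21 .
\end{array}
\end{equation}

\subsection{Conditions (Z1)--(Z3)}
Suppose that $n\ge3$ and that $\pi_{n-2}$ is moderate. By (ii), the new entry of $\pi_n$ is at most $1.305$, and its old entry is at most $2.73$. With (i), this gives (Z1)--(Z3) at time $n$. In particular, the case $n=3$ is settled, because then $M_0<\la^{-3}$ and $y<1.8$.

Moderation propagates. If $\pi_{t-2}$ is moderate and $a_{t-1}\le2.83$, then $\pi_t$ is moderate. For $t\ge4$, the bound on $a_{t-1}$ holds whenever $M_{t-3}\le3.1$.

\medskip\noindent
{\sl One crossing.} We have $\pi_1\le(2,3.061)$ by (Z1), $\pi_2\le(1.66,3.776)$ and $a_2\le\la d_1\le2.375$. Allowing for exchanges, we get
\[
\pi_3\le(1.72,2.509),\qquad\pi_4\le(2.083,2.617),\qquad\pi_5\le(2.158,2.34).
\]
So $\pi_t$ is moderate for all $t\ge3$, and only $n=2$ and $n=4$ remain.

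Let $n=2$. Then \eqref{LOW} gives (Z1) and (Z2). Also $c_2\ge-0.77\la>-1/\la$, $m_2\ge-\la^2$ and $d_2\ge\la x-1\ge-1.43$. If $M_2>2.176$, then $M_0>1.73$, and (Z3) at time $0$ gives $m_0\ge-0.39$ or $d_0\ge-1.65$. Either way $M_1\ge0.15$, so $d_2\ge-0.84$. This proves (Z3).

Let $n=4$. Then $m_1<\la^{-3}<1$, so $\pi_2\le(1.375,3.4246)$ and $\pi_4\le(1.725,2.176)$. This gives (Z1) and (Z2). Suppose that $M_4>\max(m_4+2.12,1.35)$. By (i) and (ii), $M_4=\la^2M_2-2.12$, so $M_2>2.76$. Hence $M_2$ is the old entry, $M_0>2.2$ and $m_4=\la^2m_2>-1.26$. Now (Z3) at time $0$ gives either $m_0>0.08$, or $m_0\ge-1.26$ and $d_0\ge-0.84$. Either way $\pi_1\ge(-0.412,1.059)$, so $\pi_3\ge(-0.792,-0.517)$. Thus $c_4>-1/\la$ and $d_4\ge-1.65$, which proves (Z3).

\medskip\noindent
{\sl Several crossings.} Here $n\ne2$, since $x\ge0.9$. We have $a_t\le1.1\la^{t-1}$, which is below $2.83$ for $t\le9$. An exchange at time $t$ gives a new entry of at most $1.1\la^{t-1}-1$, which is below $0.94$ for $t\le6$. Hence $\pi_3\le T(2,3.24)$ is moderate, and the bounds of Table \ref{TRUN} on $\pi_4$ and $\pi_6$ hold despite exchanges. In rows E$'$ and F$'$, we further get $\pi_8\le(1.432,3.01)$ and $\pi_{10}\le(1.797,2.051)$.

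Consequently, $\pi_t$ is moderate for all odd $t\ge3$. It is moderate for even $t\ge2$ in rows A$'$, B$'$, for even $t\ge6$ in rows C$'$, D$'$, and for even $t\ge10$ in rows E$'$, F$'$. By \eqref{CLOCK}, three cases remain. In each of them $\gamma_n\le2.12$ by Lemma \ref{GAP}, which gives (Z3). The following bounds give (Z1) and (Z2).
\begin{itemize}
\item Rows C$'$, D$'$ with $n=6$. Then $\pi_6\le(1.829,2.605)$ and $c_6\ge-0.62$.
\item Rows E$'$, F$'$ with $n=8$. Then $\pi_8\le(1.432,3.01)$. If $M_8>2.73$, we are in row F$'$. In that case $m_8\ge M_8-2.12>0$, and \eqref{CLOCK} bounds $c_8$ and $d_8$.
\item Rows E$'$, F$'$ with $n=10$. Then $\pi_{10}\le(1.656,1.797)$ by (ii).
\end{itemize}

Along the way, we have seen that $M\le3.776$ during the whole excursion. By \eqref{SIX} and the four bounds on $a$, all offsets therefore stay in $(-3,5)$.

\subsection{Condition (Z4)}
Assume that $c_n<-1/\la$, that is, $m_{n-1}<-\la^{-2}$. Then $n\ge3$, because $m_1\ge-0.77$. We must find a row of Table \ref{TZ} for the state at time $n$.

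\medskip\noindent
{\sl Case 1: $\ell_{n-1}>\la^2$.} We use Lemma \ref{GAP}(a). If $n=5$, then $M_0<-0.5$ and $y<0.44$, which contradicts (iii). So $n=7$, $m_2<-0.5$ and $a_2<0.5$. Exchanges up to time $7$ then give negative new entries, and so
\[
\pi_7\le T^3(2,3.24)\le(0.941,1.29).
\]
If $c_7\ge-1.41$, row B holds. Otherwise $m_2<-0.8$, so $M_0<0$ or $c_0<-0.73$. By (Z1) or \eqref{AFTER}, we get $m_0\le1.75$ and $y\le2.96$. Then $\pi_5\le T^2(2,2.96)\le(1.028,2)$. The new entry of $\pi_7$ lies in $(-1,0.39]$ and its old entry is at most $1.29$, so row A holds.

\medskip
From now on $\ell_{n-1}\le\la^2$. Then $a_n\le c_n+\la^3$ and $c_n\ge-1.41$, so row B holds whenever $\pi_n$ is small.

\medskip\noindent
{\sl Case 2: there is an exchange at one of the times $n,n-2,\dots$} Let the last of these occur at time $j+1$. Since $d_j<a_j$ and $c_j\le d_j+1$,
\[
3(a_j+c_j)-2(d_j+m_j+M_j)\le3+2(a_j-m_j)+2(a_j-M_j)\le5+2\la^4 .
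\]
Follow the two units with offsets $a_j,c_j$, and separately the three units with offsets $d_j,m_j,M_j$. The first two form $\pi_n$. At each step, the sum of offsets in either group evolves by $\sigma\mapsto\la\sigma-1$, and hence so does the combination above. After one or more steps it is thus at most $8.125$. Therefore
\[
3(m_n+M_n)\le8.125+2(a_n+c_n+d_n)\le10.94+4c_n+2d_n .
\]
Moreover $\gamma_n\le2.12$ by Lemma \ref{GAP}(b). If $d_n<-1.78$, then $m_n+M_n\le1.27$ and row B holds. If $d_n\ge-1.78$ and $c_n<-1.12$, then $m_n+M_n\le2.16$ and row C holds. Otherwise $m_n+M_n\le2.46$ and row D holds.

\medskip\noindent
{\sl Case 3: there is no such exchange and $n$ is odd.} Then $\pi_n$ is an iterate of $\pi_1$ under $T$. If $n\ge7$, it is small, because $T^3(2,3.24)$ is.

Let $n=3$. Then $M_0<\la^{-3}$ and $\pi_3\le\{0.39,\la^2y\}\le(0.39,2.26)$. If $M_0\le0$, then $y\le1$ and $\pi_3$ is small. If $M_0>0$, then $\pi_2\ge(-1,0)$ and row D holds.

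Let $n=5$. We have $m_0\le1.84$. After one crossing, this is (Z1). After several, it follows from \eqref{AFTER}, because $m_2<\la^{-3}$ forces $M_0<0.57$ or $c_0<0.48$. Hence $\pi_5$ has new entry at most $1.028$ and old entry at most $2.158$. If it is not small, then $1.46<M_5\le\la^2(\la^2M_1-2.12)$, which forces $M_1=y$. Thus
\[
M_5\le\la^5m_0-1.085\qquad\text{and}\qquad d_5\ge\la^5M_0-3.375\ge M_5-2.29 .
\]
Row C holds if $M_5\le1.7$, and row E holds otherwise.

\medskip\noindent
{\sl Case 4: there is no such exchange and $n$ is even.} Then $\pi_n$ is an iterate of $\pi_2$ under $T$, and Table \ref{TRUN} applies. Considering the old and new entries of $\pi_{n-1}$, we see that
\begin{equation}\label{LAST}
m_{n-3}\ge-0.55\quad\Longrightarrow\quad c_n\ge-1.12\ \text{ and }\ d_n\ge\la^3m_{n-3}-1\ge-1.78 .
\end{equation}

Let $n=4$. Then $m_1<0.712$, and $m_3<-\la^{-2}$ forces $M_1<1.055$ or $y<-0.635$.
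\begin{itemize}
\item Suppose there was one crossing. If $M_1<1.055$, then $\pi_4$ is small by \eqref{LOW}. If $y<-0.635$, then $m_0<-1.45$, so $M_0\le1.35$ by (Z3). Then $\pi_4\le T(1.375,1.694)$ is small.
\item Suppose there were several. Then $x<1.055$ and $y<0.712$. By \eqref{TWO}, the initial state is in row A, and it has $d<-2$ or $m<-1.12$. If $d<-2$, then $\pi_2\le(1.817,1.947)$. If $m<-1.12$, then $M\le0.4$ and $\pi_2\le(0.682,2.509)$. Either way $\pi_4\le(0.89,2.28)$, and row D holds by \eqref{LAST}.
\end{itemize}

Let $n\ge6$, and let $t^*$ be the last time listed in the relevant row of Table \ref{TRUN}. By \eqref{CLOCK} and $m_{n-1}<-\la^{-2}$, we have $n\ge t^*$. If $n>t^*$, or if the row is S1 or A$'$, then $\pi_n$ is small. Otherwise $n=t^*$ and $m_{n-3}\ge-0.55$. In rows S2 and B$'$, this last bound holds because (iii) gives $\pi_3\ge T(0.71,1.35)$. In the other rows, it is part of \eqref{CLOCK}. By \eqref{LAST} and Table \ref{TRUN}, row D holds, unless the run started in row D$'$.

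In that remaining situation $n=8$, and we claim that $y>1.914$. Exchanges at times $3$ and $5$ give new entries of at most $0.38$ and $0.74$. So $y\le1.914$ would imply $\pi_3\le(0.39,2.401)$ and $M_5\le0.892<1/\la$, whence $n\le6$. Therefore $\pi_5\ge T^2(1.71,1.914)\ge(0.35,0.57)$. Now \eqref{LAST} gives $c_8\ge-1.12$ and $d_8\ge-0.51$. Since $\pi_8\le(1.148,2.295)$, row F holds.

The state at time $n$ is thus in $Z$, and Claim \ref{RETURN} is proved. \hfill $\Box$

\end{document}
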